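\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}

\title[Rigidity of the codimension-one stable norm]{Codimension-One Stable Norms, Loops of Ellipsoids, and Rigidity of Flat Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

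\begin{abstract}
For every $n\ge4$, we prove that a flat metric on $\T^n$ is locally determined, among real-analytic metrics, by its codimension-one stable norm. No assumption on the volume is needed. In fact, a real-analytic metric near a flat one is flat as soon as its stable norm is $C^2$. The same conclusion holds globally for real-analytic metrics invariant under $\T^{n-2}$. Both statements are false for $n=3$. The main step shows that, in dimension at least three, the Minkowski integral of an analytic loop of ellipsoids is an ellipsoid only if all of them are homothetic.
\end{abstract}

\maketitle

\section{Introduction}

Bangert \cite{Ba95} asked whether a Riemannian torus must be flat if each primitive codimension-one homology class is represented by a foliation by minimal tori. Such foliations are tied to differentiability of the stable norm on $H_{n-1}(\T^n,\R)$; see \cite{CGN} and \cite[Appendix A]{Ng}. On $\T^2$, a metric whose stable norm is $C^1$ away from the origin is flat \cite{Ba94}.

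Nguyen \cite{Ng} and Marques, Neves and Sun \cite{MNS} found counterexamples for all $n\ge3$. On $\T^3$ they also constructed nonflat metrics, arbitrarily close to a flat one, having exactly the same stable norm. Marques, Neves and Sun proved that flat metrics are locally rigid in every dimension once the volume is prescribed as well \cite[Theorem 1.2]{MNS}. Both papers leave open whether this extra condition is needed above dimension three.

\begin{problem}[{\cite[Question 1.8]{Ng}, \cite[\S1.1]{MNS}}]\label{prob}
Let $n\ge4$. Is there a nonflat metric on $\T^n$ with the codimension-one stable norm of a flat metric? Can it be chosen close to that flat metric?
\end{problem}

The authors of \cite{MNS} remark that their ansatz works only for $n=3$, but they expect such metrics to exist. We show that near a flat metric there are no real-analytic ones.

\subsection{Main results}

From now on, ``stable norm'' refers to codimension one, and its regularity is understood away from the origin.

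\begin{theorem}\label{thm:local}
Let $n\ge4$ and let $g_0$ be a metric on $\T^n$ with constant coefficients. There are $k=k(n)$ and $\delta>0$ such that every real-analytic metric $g$ with $\|g-g_0\|_{C^k}<\delta$ and with $C^2$ stable norm is flat. If $g$ has the stable norm of $g_0$, then $\phi^*g=g_0$ for a diffeomorphism $\phi$ isotopic to the identity.
\end{theorem}

Thus, in this setting, Bangert's question has a positive answer when one derivative of the norm is replaced by two. Under a symmetry assumption, closeness to a flat metric can be dropped.

\begin{theorem}\label{thm:global}
Let $n\ge4$, and let $g$ be a real-analytic metric on $\T^2\times\T^{n-2}$ that is invariant under translations of the second factor. If its stable norm is $C^2$, then $g$ is flat.
\end{theorem}

The metrics of \cite[Theorem 1.5]{Ng} are real-analytic, so both theorems fail for $n=3$. Those examples rest on the fact that rotating an ellipse and averaging produces a disc. Our third result says that nothing of this kind happens in higher dimensions.

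\begin{theorem}\label{thm:ell}
Let $m\ge3$, and let $a_t$, $t\in\R/\Z$, be a real-analytic loop of positive definite quadratic forms on $\R^m$. Suppose that
\begin{equation}\label{eq:ell}
\int_0^1\sqrt{a_t(z)}\,dt=\sqrt{a_*(z)}\qquad(z\in\R^m)
\end{equation}
for a quadratic form $a_*$. Then every $a_t$ is a multiple of $a_*$.
\end{theorem}

Two-parameter families do satisfy such identities: average the rotations of an ellipsoid of revolution in $\R^3$. So the proof has to use that the family is a curve. We first show that the curve is algebraic, and then exclude algebraic curves by monodromy.

Several ideas come from earlier work. The algebraicity step is modelled on the converse of Abel's theorem \cite{Gr,PP} and on the use of Cauchy transforms in \cite{HL}. It uses derivations in the manner of Ax \cite{Ax}. Monodromy of Cauchy integrals is a standard tool in moment problems \cite{PRY,PM}. The passage from Radon transform estimates to rigidity by interpolation follows \cite{MNS}.

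\subsection{Open questions}

We do not settle Problem~\ref{prob} for smooth metrics, nor for general metrics far from flat. In particular, the global volume question \cite[Question 1.7]{Ng} remains open. The smooth local problem reduces to the following one.

\begin{question}
Does Theorem~\ref{thm:ell} hold for smooth loops?
\end{question}

Sections~\ref{sec:second} and~\ref{sec:rigid} use analyticity only to invoke Theorem~\ref{thm:ell}. A positive answer would therefore extend Theorems~\ref{thm:local} and~\ref{thm:global} to smooth metrics. A counterexample in $\R^{n-1}$ would give a smooth nonflat metric on $\T^n$ with Euclidean stable norm, by \cite[Theorem 1.2]{Ng}.

\subsection{Organization of the paper}

Section~\ref{sec:second} computes the second derivative of the stable norm at a minimal fibration. Section~\ref{sec:rigid} deduces Theorems~\ref{thm:local} and~\ref{thm:global} from Theorem~\ref{thm:ell}. Sections~\ref{sec:waves}--\ref{sec:mono} prove Theorem~\ref{thm:ell}. Appendix~\ref{app} contains the differential algebra.

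\section{Stable norm, calibrations, and the second derivative}\label{sec:second}

We identify $H_{n-1}(\T^n,\R)$ with $H^1(\T^n,\R)$ and denote the stable norm by $N$. It is given by the cell formula \cite{CGN}
\[
N(\xi)=\inf_{\psi\in C^\infty(\T^n)}\int_{\T^n}|\xi+d\psi|\,dV .
\]
If $X$ is divergence-free, then $\int\xi(X)\,dV$ depends only on the class of $\xi$, and
\begin{equation}\label{eq:cal}
\int\xi(X)\,dV\le \sup|X|\cdot N(\xi).
\end{equation}

Let $u:\T^n\to\R/\Z$ be a smooth fibration with connected fibers $\Sigma_t$, unit normal $\nu$ and class $r=[du]$. A field $Z$ tangent to the fibers satisfies $\dv Z=|du|\dv_\Sigma(Z/|du|)$. Hence $\dv Z=f$ has a smooth tangent solution exactly when
\begin{equation}\label{eq:solv}
\int_{\Sigma_t}f\,|du|^{-1}\,dA=0\qquad\text{for all }t.
\end{equation}
For $\eta\in H^1(\T^n,\R)$, define
\[
E_t(\eta)=\min_{\psi\in C^\infty(\Sigma_t)}\int_{\Sigma_t}|du|^{-2}\,\bigl|\eta|_{\Sigma_t}+d\psi\bigr|^2\,dA .
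\]
This is a positive definite form on the $(n-1)$-dimensional space $H^1(\T^n,\R)/\R r$. The minimizers of mean zero depend smoothly on $t$. So $\eta$ has a closed representative $\xi$ that is minimizing on every fiber. Write $\xi^\top$ for the tangential part of its dual vector field. The Euler--Lagrange equation gives
\begin{equation}\label{eq:current}
\dv\bigl(\chi(u)\,\xi^\top/|du|\bigr)=0\qquad\text{for every smooth }\chi .
\end{equation}

\begin{proposition}\label{prop:second}
If all the fibers are minimal, then
\[
N(r+\varepsilon\eta)=N(r)+\varepsilon\int\eta(\nu)\,dV+\frac{\varepsilon^2}{2}\Bigl(\int_0^1\sqrt{E_t(\eta)}\,dt\Bigr)^2+O(\varepsilon^3).
\]
\end{proposition}

\begin{proof}
We may assume $\eta\notin\R r$. Put $J=\int_0^1\sqrt{E_t(\eta)}\,dt$ and $\theta(t)=\sqrt{E_t(\eta)}/J$. The closed form $\omega=\theta(u)\,du+\varepsilon\xi$ represents $r+\varepsilon\eta$. Since $\dv\nu=0$, the fibers are calibrated and have area $N(r)$. Moreover,
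\begin{equation}\label{eq:expand}
|\omega|=\theta|du|+\varepsilon\,\xi(\nu)+\frac{\varepsilon^2|\xi^\top|^2}{2\theta|du|}+O(\varepsilon^3).
\end{equation}
By the coarea formula, the coefficient of $\varepsilon^2$ integrates to $\frac12\int E_t(\eta)/\theta\,dt=J^2/2$. This proves the upper bound.

For the lower bound, let $Z=\xi^\top/(\theta|du|)$. It is divergence-free by \eqref{eq:current}, and $\int_{\Sigma_t}|Z|^2\,dA=J^2$ for all $t$. Differentiate this identity in $t$. By minimality, $\dv(|Z|^2\nu)=\partial_\nu|Z|^2$ satisfies \eqref{eq:solv}. So there is a tangent field $Z'$ for which
\[
X=\nu+\varepsilon Z+\varepsilon^2\bigl(Z'-\tfrac12|Z|^2\nu\bigr)
\]
is divergence-free. We have $|X|=1+O(\varepsilon^3)$, and $\omega(X)$ has the same expansion as \eqref{eq:expand}. Now apply \eqref{eq:cal}.
\end{proof}

If $N$ is $C^2$, the coefficient of $\varepsilon^2$ is a quadratic form in $\eta$. Theorem~\ref{thm:ell} with $m=n-1$ then gives the following.

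\begin{corollary}\label{cor:iso}
Suppose that $n\ge4$, that $N$ is $C^2$, that the fibers are minimal, and that $E_t$ is analytic in $t$. Then the forms $E_t$ are all proportional.
\end{corollary}

\section{Rigidity in dimension at least four}\label{sec:rigid}

\subsection{Metrics close to a flat metric}

Let $g$ be as in Theorem~\ref{thm:local}. The $g$-harmonic functions $x^i+\psi^i$, with $\psi^i$ periodic of mean zero, define an analytic diffeomorphism of $\T^n$ close to the identity. In these coordinates, Schauder estimates give $\|g-g_0\|_{C^{k-1}}\le C\delta$. Write $g=g_1+h$, with $g_1$ constant and $h$ of mean zero. Norms and traces below refer to $g_1$. Put $\epsilon=\|h\|_{C^4}$.

The Fourier transform of $\partial_i(\sqrt{\det g}\,g^{ij})=0$ gives
\begin{equation}\label{eq:gauge}
\hat h(\xi)(\xi,\cdot)-\tfrac12\bigl(\tr\hat h(\xi)\bigr)\xi=O(|\xi|\epsilon^2).
\end{equation}

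Fix a primitive $r\in\Z^n$. We write $O_r(\epsilon^j)$ for a quantity bounded by $C|r|^A\epsilon^j$, where $A$ depends only on $n$, and $C$ only on $g_0$. Let $\Sigma=\ker r/(\ker r\cap\Z^n)$. The cyclic cover determined by $r$ is $\Sigma\times\R$, with last coordinate $r\cdot x$. Let $\bar h(t)$ be the average of $h|_{\ker r}$ over $\Sigma\times\{t\}$, so that
\begin{equation}\label{eq:radon}
\bar h(t)=\sum_{j\neq0}\hat h(jr)|_{\ker r}\,e^{2\pi ijt}.
\end{equation}

\begin{lemma}\label{lem:radon}
We have $\bar h(t)=O_r(\epsilon^2)$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon\le c|r|^{-A}$ for a small $c$ and a large $A$, since otherwise the estimate is trivial.

The torus $\Sigma$ has injectivity radius bounded below and diameter at most $C|r|$. Its inverse Laplacian $C^{0,\alpha}\to C^{2,\alpha}$ on functions of mean zero therefore has norm $O_r(1)$. The implicit function theorem gives, for each $t$, a unique small function $v_t$ of mean zero such that the graph $\Sigma_t$ of $t+v_t$ has constant mean curvature $H(t)$. The map $t\mapsto v_t\in C^{2,\alpha}$ is analytic, and $v_t$, $\partial_tv_t$, $\partial_t^2v_t$ are $O_r(\epsilon)$. By uniqueness, the graphs descend to the fibers of a smooth fibration $u$ of $\T^n$ in the class $r$. Their area satisfies
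\begin{equation}\label{eq:area}
\mathcal A(t)=|\Sigma|\bigl(1+\tfrac12\tr\bar h(t)\bigr)+O_r(\epsilon^2),\qquad \mathcal A''=O_r(\epsilon).
\end{equation}

We claim that $\mathcal A$ is constant. Put $\mathcal A_0=\min\mathcal A$ and $\sigma=\mathcal A_0/\mathcal A$. Since $\mathcal A'=H\int_{\Sigma_t}|du|^{-1}$, the function $\dv(\sigma\nu)=\sigma'|du|+\sigma H$ satisfies \eqref{eq:solv}. So there is a divergence-free field $X=\sigma\nu+Z$, with $Z$ tangent and $|Z|=O_r(1)|\mathcal A'|$. Using $(\mathcal A')^2\le2\sup|\mathcal A''|\,(\mathcal A-\mathcal A_0)$, we obtain
\[
|X|^2\le1-\frac{\mathcal A-\mathcal A_0}{2\mathcal A}.
\]
Also $\int du(X)\,dV=\mathcal A_0\ge N(r)$. By \eqref{eq:cal}, $X$ defines a supporting functional of $N$ at $r$.

Suppose that $\mathcal A$ is not constant. Add to $X$ a field \eqref{eq:current}, with $\eta\notin\R r$ and with $\chi\ge0$ small, nonzero and supported in $\{\mathcal A>\mathcal A_0\}$. The result is another supporting functional at $r$. Its value on $\eta$ is larger by $\int\chi E_t(\eta)\,dt>0$. This contradicts the differentiability of $N$, and proves the claim.

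Hence $H=0$, and \eqref{eq:area} gives $\tr\bar h=O_r(\epsilon^2)$, because $\bar h$ has mean zero.

Now pull the problem defining $E_t$ back to $\Sigma$. Its coefficient matrix depends analytically on $t$, and equals
\[
|r|^{-2}\bigl((1+\varphi)I-h|_{\ker r}\bigr)+O_r(\epsilon^2)
\]
for a scalar function $\varphi=O_r(\epsilon)$. For constant $\eta$, the minimizing $\psi$ is $O_r(\epsilon)$, and it changes the energy by $O_r(\epsilon^2)$. So the trace-free part of $(n-1)E_t/\tr E_t$ is minus that of $\bar h(t)$, up to $O_r(\epsilon^2)$. By Corollary~\ref{cor:iso} it does not depend on $t$. Thus the trace-free part of $\bar h$ is also $O_r(\epsilon^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Lemma~\ref{lem:radon} and \eqref{eq:radon} bound the restriction of $\hat h(\xi)$ to $\ker\xi$. Then \eqref{eq:gauge} bounds the remaining components, and $|\hat h(\xi)|\le C|\xi|^A\epsilon^2$ for all $\xi\ne0$. With $a=A+n$, Sobolev embedding and interpolation give
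\[
\|h\|_{H^{-a}}\le C\epsilon^2\le C\|h\|_{H^{n+4}}^2\le C\|h\|_{H^{-a}}\|h\|_{H^{a+2n+8}}.
\]
If $k\ge a+2n+9$ and $\delta$ is small, this forces $h=0$. Finally, a constant metric $g_1$ has $N(\xi)^2=(\det g_1)\,g_1^{-1}(\xi,\xi)$, and this determines $g_1$.
\end{proof}

\subsection{Metrics with torus symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Use coordinates $(y,x)\in\T^2\times\T^{n-2}$, and write
\[
g=F^{-2}\hat h+K(dx+\beta,dx+\beta),\qquad F=\sqrt{\det K},
\]
where $\hat h$, $K$ and $\beta$ depend only on $y$. Average the cell formula over $x$, as in \cite[Lemma 5.1]{Ng}. This shows that $N$ restricts on $H^1(\T^2,\R)$ to the stable norm of $\hat h$. By \cite{Ba94}, $\hat h$ is flat. After an analytic change of $y$, we may take it constant.

For primitive $p\in\Z^2$, the fibers of $u=p\cdot y$ lie over closed geodesics, so they are minimal. Let $s$ be arclength on these geodesics, and let a bar denote the average over one of them. Then $|du|=F|p|$ and $dA=ds\,dx$. The minimizer for $E_t$ is independent of $x$. Hence, up to a factor independent of $t$,
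\[
E_t(w\,ds+z\cdot dx)=\bigl(w-z\cdot\overline{\beta(\partial_s)}\bigr)^2+\overline G(z),\qquad G=F^{-2}K^{-1}.
\]
By Corollary~\ref{cor:iso}, $\overline{\beta(\partial_s)}$ and $\overline G$ do not depend on $t$. This holds for every $p$, so Fourier expansion shows that $G$ is constant and $d\beta=0$. Then $F$ and $K$ are constant, and $g$ is flat.
\end{proof}

\section{Families of conics and their waves}\label{sec:waves}

We work in $\PP^2=\PP^2(\C)$ and write functions in the chart $z=(z_1,z_2,1)$. A \emph{family} is a holomorphic immersion $\tau\mapsto q_\tau$ of a disc into the nondegenerate ternary quadratic forms of trace one. It is \emph{transcendental} if it lies in no algebraic curve. A dot denotes $\partial_\tau$.

The conics $Q_\tau=\{q_\tau=0\}$ are the \emph{leaves}. A \emph{base point} is a point on all the leaves. A \emph{characteristic point} is a zero of $\dot q_\tau$ on $Q_\tau$.

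A simple root $\tau(z)$ of $q_\tau(z)=0$ defines a germ $z\mapsto q_{\tau(z)}$, which we call a \emph{moving conic}. For a holomorphic form $\alpha(\tau)\,d\tau$, the associated \emph{wave} is
\begin{equation}\label{eq:wave}
f(z)=\Res_{\tau=\tau(z)}\frac{\alpha(\tau)\,d\tau}{q_\tau(z)^2}
=\frac{\dot\alpha}{\dot q^{\,2}}-\frac{\alpha\,\ddot q}{\dot q^{\,3}} .
\end{equation}
We call $\alpha$ its \emph{amplitude}.

\begin{lemma}\label{lem:branch}
Suppose that $\tau\mapsto q_\tau(z_0)$ has a zero of finite order $e\ge2$ at $\tau_0$, and that $\alpha(\tau_0)\ne0$. On a line $z_0+\varepsilon v$ transverse to $Q_{\tau_0}$, the wave at a root near $\tau_0$ is $c\,\varepsilon^{1/e-2}(1+o(1))$ with $c\ne0$. In particular, it is unbounded and not single-valued.
\end{lemma}

\begin{proof}
To leading order $q=A\varepsilon+B(\tau-\tau_0)^e$ with $AB\ne0$. The last term of \eqref{eq:wave} dominates, and is asymptotic to a nonzero multiple of $(\tau-\tau_0)^{1-2e}$.
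\end{proof}

\begin{lemma}\label{lem:trans}
A wave of a transcendental family, with nonzero amplitude, is not an algebraic function.
\end{lemma}

\begin{proof}
Suppose that it is. The pairs $(\tau,z)$ with $\tau$ a simple root form a connected manifold, on which the wave satisfies one polynomial equation. By Lemma~\ref{lem:branch}, all characteristic points other than base points lie on one algebraic curve $E$.

Let $\Lambda$ be the Zariski closure of the family, and let $\tau$ be generic. Let $z_\tau$ be a zero of order $k$ of $\dot q_\tau$ on $Q_\tau$. In local coordinates near $z_\tau$, write conics as graphs $y=y_q(x)$. Up to a unit, the variation of $y_q$ is the restriction to the conic of the variation of $q$. There are two cases.

If $z_\tau$ is independent of $\tau$, then so is the $(k-1)$-jet of $y_{q_\tau}$ there. This jet is then constant on $\Lambda$.

Otherwise $z_\tau$ moves along $E$, which we may take to be $\{y=0\}$. Differentiating $y_{q_\tau}=(x-x_\tau)^j\cdot(\text{unit})$ shows that $j=k+1$. The Zariski closure of the pairs $(q_\tau,z_\tau)$ consists of conics with a point of contact of order at least $k+1$ with $E$. For generic $\tau$ it projects submersively onto $\Lambda$ at $(q_\tau,z_\tau)$.

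In both cases, every $q'\in T_{q_\tau}\Lambda$ vanishes at $z_\tau$ to order at least $k$ on $Q_\tau$. So $q'/\dot q_\tau$ has no pole on $Q_\tau$, and $q'$ is a combination of $q_\tau$ and $\dot q_\tau$. Since $q'$ and $\dot q_\tau$ have trace zero, $\dim\Lambda=1$. This is a contradiction.
\end{proof}

The next lemma is Abel's method of elimination; compare \cite{PP}. We take each parameter $\tau_j$ to be a coefficient of $q_j$.

\begin{lemma}\label{lem:linear}
Let $R=f_1+\dots+f_M$ be a sum of waves with distinct moving conics $q_j$ and amplitudes $\alpha_j$. The derivatives $\alpha_j^{(i)}$, $i<M$, satisfy an inhomogeneous linear system $d\mathbf a=\mathbf P\mathbf a+\mathbf b$. Its coefficients are rational in $z$, in $q_j$ and $R$, and in their derivatives.
\end{lemma}

\begin{proof}
Distinct conics share no arc, so the forms $d\tau_j$ are pairwise nonproportional. Their symmetric powers $(d\tau_j)^{M-1}$ are therefore linearly independent. The highest terms in the $(M-1)$-st derivative of $R$ are $\sum_j\dot q_j^{-2}\alpha_j^{(M)}(d\tau_j)^{M-1}$. Solve for the $\alpha_j^{(M)}$.
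\end{proof}

Call a germ \emph{decomposable} if it is a finite, possibly empty, sum of waves of transcendental families. We combine waves with the same moving conic and discard zero amplitudes.

\begin{proposition}\label{prop:cont}
The decomposition of a decomposable germ is unique. If $R$ is meromorphic on a connected open set $U$ and decomposable at one point, then the decomposition continues analytically along all paths in the complement of a proper analytic subset of $U$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:alg} to the field of meromorphic germs. By Lemma~\ref{lem:trans}, part (a) gives uniqueness. Part (b) shows that the moving conics are algebraic over the field of meromorphic functions on $U$. Off a proper analytic subset they therefore continue analytically, and remain distinct moving conics of transcendental families. After enlarging this subset, the amplitudes continue by Lemma~\ref{lem:linear}.
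\end{proof}

\section{Algebraicity of the loop}\label{sec:algebraic}

We begin the proof of Theorem~\ref{thm:ell}. By restricting to subspaces, we may assume that $m=3$. Away from the origin, the Fourier transform of $\sqrt{a(z)}$ on $\R^3$ is $c\,(\det a)^{-1/2}a^{-1}(z)^{-2}$, with $c\ne0$. Put $q_t=a_t^{-1}/\tr(a_t^{-1})$. Then \eqref{eq:ell} becomes
\begin{equation}\label{eq:dual}
I(z):=\int q_t(z)^{-2}\,d\mu(t)=q_*(z)^{-2}\qquad(z\in\R^3\setminus\{0\}).
\end{equation}
Here $q_*$ is positive definite and $\mu$ has a positive analytic density.

Let $\Gamma$ be the image of $t\mapsto q_t$. We must show that it is a point, so suppose that it is not. Outside a finite set, $\Gamma$ is an analytic arc, and the image of $\mu$ has a positive analytic density on it. We call these points \emph{regular}. Near each of them, a real parameter $\tau$ on $\Gamma$ extends to a family in the sense of Section~\ref{sec:waves}.

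The function $I$ is holomorphic off $\mathcal H=\bigcup_tQ_t$. Let $\Omega$ be the component of $\PP^2\setminus\mathcal H$ containing $\PP^2(\R)$. Then \eqref{eq:dual} holds on $\Omega$.

\begin{lemma}\label{lem:visible}
There are infinitely many regular points of $\Gamma$ with the following property. Arbitrarily near the point there are parameters $\tau$ with $\im\tau>0$, and parameters with $\im\tau<0$, that are simple roots of $q_\tau(z)=0$ for some $z\in\Omega$.
\end{lemma}

\begin{proof}
Choose $x,y\in\R^3$ such that the root $w(t)$ of $q_t(wx+y)=0$ in the upper half-plane is not constant. Let $D$ be the unbounded component of the complement of this curve in the upper half-plane. Then $wx+y\in\Omega$ for $w\in D$.

Infinitely many points of the curve lie on $\partial D$. For all but finitely many of them, $q_t$ is regular and $w'(t)\ne0$. Points of $D$ near such a $w(t)$ have a simple nonreal root near $q_t$. The conjugate points also lie in $\Omega$, and have the conjugate root.
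\end{proof}

\begin{proposition}\label{prop:algebraic}
The loop $\Gamma$ lies in an algebraic curve.
\end{proposition}

\begin{proof}
Suppose not. By analyticity, the families at all regular points are transcendental.

Call $z$ \emph{good} if it lies on no leaf of a nonregular point of $\Gamma$, and is not a characteristic point of a real leaf. The other points form a closed set of real codimension at least two, so the good set is connected. A good point $z_0$ lies on finitely many real leaves, with simple roots $\tau_i$. Deforming the contour shows that, on a small ball $U$ about $z_0$,
\begin{equation}\label{eq:jump}
I-q_*^{-2}=R_U+\sum_i\operatorname{sgn}(\im\tau_i(z))\,f_i\qquad\text{on }U\setminus\mathcal H .
\end{equation}
Here $R_U$ is meromorphic on $U$, and $f_i$ is the wave at $\tau_i$ whose amplitude is $\pi\sqrt{-1}$ times the density of $\mu$.

If $U$ meets $\Omega$, then $R_U$ is decomposable at some point. By Proposition~\ref{prop:cont} it is then decomposable at all generic points of $U$. By \eqref{eq:jump}, this property passes to overlapping balls. Hence $I-q_*^{-2}$ is decomposable at all generic good points off $\mathcal H$.

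Take a point from Lemma~\ref{lem:visible} and a small parameter disc about it. Let $Y$ be the set of pairs $(\tau,z)$ with $\tau$ in this disc a simple root and $z$ good. Its two parts $Y^\pm=\{\pm\im\tau>0\}$ are connected. For generic $y\in Y^\pm$, let $A(y)$ be the term belonging to the moving conic of $y$ in the decomposition of $I-q_*^{-2}$. Set $A(y)=0$ if there is no such term.

If $y=(\tau,z_0)\in Y^\pm$, then $q_\tau$ is not real. Its moving conic is therefore none of those in the sum in \eqref{eq:jump}. So near $y$, the term $A$ is a term of $R_U$. By Proposition~\ref{prop:cont}, it vanishes at all nearby generic points or at none. Now $A$ vanishes over $\Omega$, and both $Y^+$ and $Y^-$ contain points over $\Omega$. Hence $A$ vanishes on both parts.

Finally, apply \eqref{eq:jump} at a point of $Y$ with real $\tau$. The values of $A$ on the two sides differ by $2f_i\ne0$, which is a contradiction.
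\end{proof}

\section{Monodromy and the proof of the ellipsoid theorem}\label{sec:mono}

Let $S$ be the compact Riemann surface normalizing the Zariski closure of $\Gamma$. We regard $q_\tau$ as a rational function of $\tau\in S$, and lift the loop and $\mu$ to $S$.

\subsection{Two elementary cases}

\begin{lemma}\label{lem:easy}
Neither of the following can occur:
\begin{enumerate}
\item[(i)] some splitting $\R^3=\R e\oplus H$ is orthogonal for every $q_t$;
\item[(ii)] the forms $q_t$, or the forms $a_t$, have proportional restrictions to some real plane.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), \eqref{eq:dual} shows that the splitting is also orthogonal for $q_*$. For $y\in H$ and $s\ge0$, we get
\[
\int\bigl(q_t(e)+s\,q_t(y)\bigr)^{-2}d\mu=\bigl(q_*(e)+s\,q_*(y)\bigr)^{-2}.
\]
Compare the terms of order $0$, $1$ and $2$ in $s$. They say that $q_t(y)/q_t(e)$ has variance zero for the measure $q_t(e)^{-2}\mu$. So $\Gamma$ is a point.

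In case (ii), choose coordinates in which the forms, evaluated at $(\zeta,1)$ with $\zeta\in\R^2$, are multiples of $|\zeta-\zeta_t|^2+h_t^2$. The form on the right of \eqref{eq:dual}, or of \eqref{eq:ell}, has the same shape. Regard $(\zeta_t,h_t)$ as a curve in $\mathbb H^3$, and let $P$ be the Poisson kernel. The identity becomes
\[
\int P(x,\zeta)^\sigma\,d\mu'(x)=c\,P(x_*,\zeta)^\sigma,\qquad\sigma=2\ \text{ or }\ \sigma=-\tfrac12,
\]
where $\mu'$ is a positive measure whose support is that curve.

The functions $P(\cdot,\zeta)^\sigma$ solve $\Delta v=\sigma(\sigma-2)v$. In the ball model, integrating them against a spherical harmonic of degree $l$ gives the regular separated solution of that degree. This solution is nonzero because $\sigma(\sigma+1)\cdots(\sigma+l-1)\ne0$. Hence $\mu'-c\delta_{x_*}$ annihilates all solutions on a large ball, and its Green potential vanishes near infinity. The potential is analytic on the complement of the curve and $x_*$, which is connected. So it vanishes almost everywhere, and $\mu'=c\delta_{x_*}$. Again $\Gamma$ is a point.
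\end{proof}

In particular, there are no base points. Indeed, a base point and its conjugate would span a real plane as in (ii).

\subsection{Intersections of two leaves}

The next lemma is a Lagrangian version of Morin's classification of pairwise incident planes \cite{Mo}. We prove it directly.

\begin{lemma}\label{lem:morin}
Let $b_t$ be an analytic family of real ternary forms on an interval, with $\det(b_t-b_s)=0$ for all $s,t$. Then one of the following holds:
\begin{enumerate}
\item $b_t(e,\cdot)$ is constant for some $e\ne0$;
\item $b_t$ is constant on some plane;
\item there is a real form $B$ with $\operatorname{rank}(b_t-B)\le1$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graphs $W_t\subset\R^3\oplus\R^{3*}$ of the $b_t$ are Lagrangian, and any two of them intersect nontrivially. A common nonzero vector gives (1), so assume that there is none.

Suppose that any two meet in dimension at least two. Then they all contain one plane, or all lie in one $4$-space and contain its symplectic complement. Both are excluded. So generic pairs meet in a line. For a generic triple, the three lines $W_i\cap W_j$ are distinct, since otherwise $W_s\cap W_t$ would be constant. They are independent, since otherwise their span would be a plane in $W_1\cap W_2$. They span a Lagrangian $\Pi$, and there is a symplectic basis with
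\[
\Pi=\langle e_1,e_2,e_3\rangle,\quad W_1=\langle f_1,e_2,e_3\rangle,\quad W_2=\langle e_1,f_2,e_3\rangle,\quad W_3=\langle e_1,e_2,f_3\rangle .
\]

We claim that some Lagrangian meets every $W_t$ in dimension at least two. If $W_t\cap\Pi$ were a line, spanned by $\sum\xi_ie_i$, then $W_t\cap W_i\ne0$ would force $\xi_i=0$ for each $i$. So either $\Pi$ has the required property, or a generic $W_t$ is transverse to $\Pi$.

In the second case $W_t=\langle f_i+\sum_jc_{ij}(t)e_j\rangle$, with $c$ symmetric. Meeting $W_i$ means that $c_{ii}=0$. Then $\det(c(t)-c(s))$ is twice the product of the three off-diagonal differences. One off-diagonal entry, say $c_{12}$, is therefore constant. The Lagrangian $\langle f_1+c_{12}e_2,\,f_2+c_{12}e_1,\,e_3\rangle$ proves the claim.

This Lagrangian is given by a form $B$ on a subspace $H\subset\R^3$, and its intersection with $W_t$ is the kernel of $b_t|_H-B$. We obtain (2) if $\dim H=2$, and (3) if $\dim H=3$.
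\end{proof}

We use one of two \emph{models} $(X,\tilde S)$.

In the first, $X=\PP^2$ and $\tilde S=S$.

The second is available when a rational multiple $\tilde q_\tau$ of $q_\tau$ satisfies $\operatorname{rank}(\tilde q_\tau-B)\le1$, for a nondegenerate real form $B$. Then $X$ is the quadric $\{w^2+B(z)=0\}\subset\PP^3$, a double cover of $\PP^2$. The curve $\tilde S$ consists of the pairs $(\tau,\ell)$, with $\ell$ a linear form such that $\tilde q_\tau=B+\ell^2$. It has one or two components. The leaf of $(\tau,\ell)$ is the plane section $\{w=\ell(z)\}$.

In either model, the \emph{roots} of a generic $x\in X$ are the points of $\tilde S$ whose leaves contain $x$. They correspond bijectively to the roots of $q_\tau(z)=0$ on $S$.

\begin{proposition}\label{prop:model}
One of the models has the following property.

\smallskip
\noindent\textup{(H)} Let $S_1,S_2$ be components of $\tilde S$, and let $S_i'\to S_i$ be any connected finite branched covers. Then the intersection points of two generic leaves, from $S_1$ and $S_2$, are distinct and form one Galois orbit over $\C(S_1'\times S_2')$.
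\end{proposition}

\begin{proof}
We use Rosenlicht's theorem \cite{Ro}: a nowhere vanishing regular function on a product of irreducible varieties is a product of functions on the factors.

Suppose that (H) fails in the first model. We claim that, for some cover $S'$, a root $\lambda$ of $\det(q_\tau-\lambda q_\sigma)=0$ is rational on $S'\times S'$. If generic leaves are tangent, take the multiple root. Otherwise, consider the four intersection points at a generic real pair $(t,s)$. Let $G$ be the smallest of their Galois groups over Galois covers $S'$. It is intransitive, and it is normalized by complex conjugation, which fixes none of the four points. So $G$ cannot have exactly one fixed point, and it must preserve a pair. The line through this pair and the line through the other pair form a singular conic of the pencil. This conic is rational over $S'\times S'$, which proves the claim.

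After deleting finitely many points of $S'$, the function $\lambda$ is a unit. It equals $1$ on the diagonal, so $\lambda=f(\sigma)/f(\tau)$. It is real on real pairs. Thus Lemma~\ref{lem:morin} applies to $b_t=f(t)q_t$ on an interval, with $f>0$.

Cases (1) and (2) are excluded by Lemma~\ref{lem:easy} and analyticity. In case (3), $B$ has rank at least two. If it had a kernel $\R e$, the form induced by $b_t$ on $\R^3/\R e$ would be $B$. The dual forms $a_t$ would then be proportional on a plane, which is also excluded. So $B$ is nondegenerate. The second model is available, because the multiple eigenvalue of $q_\tau$ relative to $B$ is rational on $S$.

We verify (H) in this model. On our interval, $\tilde q_t=b_t$ is positive definite and $\ell_t$ is real or purely imaginary. The forms $\ell_t$ span $\C^{3*}$, since otherwise (i) would hold. In particular they lie on no affine line.

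Write $x\cdot y=B^{-1}(x,y)$. The leaves $w=x(z)$ and $w=y(z)$ meet in two points, with discriminant a constant multiple of $(1+x\cdot y)^2-(1+x^2)(1+y^2)$. If (H) fails, a root of
\[
(1+x^2)-2\lambda(1+x\cdot y)+\lambda^2(1+y^2)=0
\]
is rational on a product of covers. By Rosenlicht's theorem it is a product. Take $x=\ell_\tau$ and $y=\kappa\ell_\sigma$ near our interval, with $\kappa=1$ if $S_1=S_2$, and $\kappa=-1$ otherwise. We obtain
\begin{equation}\label{eq:rank}
\begin{gathered}
2(1+\kappa\,\ell_\tau\cdot\ell_\sigma)=L_1(\tau)M_1(\sigma)+L_2(\tau)M_2(\sigma),\\
L_1L_2=M_1M_2=1+\ell\cdot\ell .
\end{gathered}
\end{equation}
The left side of the first equation has rank at most two as a kernel in $(\tau,\sigma)$. So the vectors $(\ell_\tau,1)$ span a hyperplane of $\C^4$ on which the corresponding bilinear form is degenerate. That is, $\ell_\tau(e)=c$ for a real $e\ne0$, with $c^2+\kappa B(e)=0$. If $\kappa=1$, this says that $\tilde q_t(e)=0$, which is impossible.

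Let $\kappa=-1$. Then $\tilde q_t(e)=2B(e)\neq0$. We can write $\ell=x_0+x'$, where $x_0$ is constant, $x_0\cdot x_0=1$ and $x_0\cdot x'=0$. Equation \eqref{eq:rank} becomes
\[
-2x'_\tau\cdot x'_\sigma=L_1(\tau)M_1(\sigma)+L_2(\tau)M_2(\sigma),\qquad L_1L_2=M_1M_2=2+x'\cdot x' .
\]
The plane curve $x'$ is not a line. So $L_i$ and $M_i$ are linear forms in $x'$, and $L_1L_2=M_1M_2$ as binary forms. There are two possibilities.

If $(M_1,M_2)=(\gamma L_1,L_2/\gamma)$, then $(\gamma L_1+L_2)^2=4\gamma$ on the curve. This makes it a line, a contradiction.

If $(M_1,M_2)=(\gamma L_2,L_1/\gamma)$, symmetry of the kernel gives $\gamma=\pm1$. Setting $\sigma=\tau$ gives $x'\cdot x'=-1$, so $\ell\cdot\ell=0$. Then $\det B=\det\tilde q_t>0$. As $B$ differs from $\tilde q_t$ by rank one, it is definite. Hence $\ell_t=0$, again a contradiction.
\end{proof}

Fix a model satisfying (H). We need two more facts about it.

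First, the preimage of $\Omega$ in $X$ is connected. In the second model, if $B$ is indefinite, then $\Omega$ meets the branch curve. If $B$ is definite, the cover restricts to $S^2\to\PP^2(\R)$.

Second, a generic leaf has a characteristic point off the branch curve. In the second model, take a point of $Q_t$ where $\dot\ell_t=0$. It is not real, so it is not the intersection of the two distinct real lines $\dot\ell_t=0$ and $\ell_t=0$. Hence $w\ne0$ there.

There are no base points, so Lemma~\ref{lem:branch} applies at such a point. In particular, every component of $\tilde S$ contains at least two roots of a generic $x$.

\subsection{Relations among the waves}

Let $V$ be a finite-rank local system of holomorphic $1$-forms on a cofinite set $\tilde S^\circ\subset\tilde S$. Choose a Zariski open set $X^\circ\subset X$ over which the roots are simple and lie in $\tilde S^\circ$. They form a covering $p:Y\to X^\circ$, with a map $\tau:Y\to\tilde S^\circ$.

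Fix $x\in X^\circ$, with roots $\tau_j$. The group $\pi=\pi_1(X^\circ,x)$ acts on $\bigoplus_jV_{\tau_j}$, the fiber of $p_*\tau^*V$. Its invariant vectors are the restrictions of global sections of $V$. Let $\mathcal R$ be the submodule of those tuples of amplitudes for which the sum of the waves is single-valued on $X^\circ$.

\begin{lemma}\label{lem:mono}
Every element of $\mathcal R$ is the restriction of a global section of $V$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:branch}, no nonzero element of $\mathcal R$ is supported at a single root.

Distinct leaves meet in finite sets, so every component of $(Y\times_{X^\circ}Y)\setminus\text{diagonal}$ dominates a component $S_1^\circ\times S_2^\circ$ of $\tilde S^\circ\times\tilde S^\circ$. By (H) there is exactly one over each. Its fundamental group has image of finite index in $\pi_1(S_1^\circ)\times\pi_1(S_2^\circ)$. By (H) again, the image is everything. Thus, for local systems $W,W'$ on $\tilde S^\circ$,
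\begin{equation}\label{eq:mackey}
\Hom_\pi(p_*\tau^*W,p_*\tau^*W')=\Hom(W,W')\oplus\bigl(H^0(W^\vee)\otimes H^0(W')\bigr).
\end{equation}

Suppose that $\mathcal R$ has a noninvariant element. Choose one, $c$, whose support $J$ is minimal. Then $|J|\ge2$.

We first show that every $c_k$ has finite monodromy. Given $k\in J$, choose $j\in J\setminus\{k\}$, on the same component as $k$ if possible. Let $\gamma\in\pi$ fix all the roots and act trivially on $V_{\tau_j}$. Then $\gamma c-c$ has smaller support, so it is invariant. It vanishes at some root on the component of $k$: either at $j$, or at a root outside $J$. Hence it vanishes at $k$. The elements fixing all the roots have image of finite index in the product of the two fundamental groups at $\tau_j$ and $\tau_k$. So the $\gamma$ under consideration give a subgroup of finite index at $\tau_k$, and it fixes $c_k$.

We may therefore replace $V$ by a subsystem with finite monodromy, and all representations become semisimple. Let $W$ be irreducible and supported on one component. By \eqref{eq:mackey}, $p_*\tau^*W$ is a nontrivial irreducible module if $W$ is nontrivial. If $W$ is trivial, it is the sum of a trivial module and a nontrivial irreducible one. Again by \eqref{eq:mackey}, nonisomorphic $W$ give nonisomorphic nontrivial summands.

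It follows that $\mathcal R$ contains the nontrivial summand of $p_*\tau^*W$ for some irreducible $W\subset V$. It also contains all invariant vectors. So it contains $p_*\tau^*W$, and with it a nonzero element supported at a single root. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Fix $p_0\in S$ off the loop, with $q_{p_0}$ finite. For $s$ on the loop, let $\omega_s$ be the differential of the third kind with purely imaginary periods and with residues $1$ at $s$ and $-1$ at $p_0$. Set
\[
C=\int\omega_s\,d\mu(s).
\]
This form is holomorphic off the loop and $p_0$. By the Plemelj formula it has a nonzero jump across every regular arc.

Apply the residue theorem to $\omega_s/q_\tau(z)^2$ and integrate in $s$. By \eqref{eq:dual}, for generic $z\in\Omega$,
\begin{equation}\label{eq:trace}
\sum_j\Res_{\tau=\tau_j(z)}\frac{C}{q_\tau(z)^2}=\|\mu\|\,q_{p_0}(z)^{-2}-q_*(z)^{-2}.
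\end{equation}
The right side is rational. By Lemma~\ref{lem:linear}, the germs of $C$ at the roots satisfy a linear system with algebraic coefficients. So they continue along all paths in a Zariski open subset of $X$, and their continuations span a finite-dimensional space. Outside a finite subset of $\tilde S$, every path lifts to a path of roots. These continuations therefore span a finite-rank local system $V$ on some $\tilde S^\circ$.

Choose the base point $x$ over $\Omega$. By \eqref{eq:trace}, the germs of $C$ form an element of $\mathcal R$. By Lemma~\ref{lem:mono}, they are germs of one holomorphic form $C_0$ on $\tilde S^\circ$. Over $\Omega$ the roots never cross the loop, and the preimage of $\Omega$ in $X^\circ$ is connected. Hence $C=C_0$ near every root of every point of that preimage.

Take a point from Lemma~\ref{lem:visible} that lifts to $\tilde S^\circ$, away from the branch points of $\tilde S\to S$. Then $C=C_0$ on open sets on both sides of the arc through it. So $C$ has no jump there, a contradiction. Therefore $\Gamma$ is a point. The forms $a_t$ are proportional to one another, and by \eqref{eq:ell} also to $a_*$.
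\end{proof}

\appendix

\section{A converse of Abel's theorem for conics}\label{app}

Let $\mathcal M$ be a field of characteristic zero with commuting derivations $\partial_1,\partial_2$, and with elements $z_1,z_2$ such that $\partial_iz_j=\delta_{ij}$. Let $C$ be its field of constants. Call an element \emph{algebraic} if it is algebraic over $C(z)$. In any differential extension, the new constants are linearly disjoint from $\mathcal M$ over $C$ \cite[Chapter II]{Ko}. So this notion does not change under extensions.

A \emph{moving conic} is a nondegenerate ternary form $q$ over $\mathcal M$, of trace one, such that $q(z)=0$ and the differentials of its coefficients span a line $\mathcal M\,d\tau$. Here $\tau$ is one of the coefficients. Put
\[
k_q=\{c\in\mathcal M:dc\wedge d\tau=0\},\qquad K_q=k_q(z).
\]
For $c\in k_q$, define $\dot c\in k_q$ by $dc=\dot c\,d\tau$. Differentiating $q(z)=0$ shows that $\dot q(z)\ne0$ and $\partial_i\tau\in K_q$. So $K_q$ is a differential field. For meromorphic germs, it contains all waves with moving conic $q$.

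There is a derivation that kills $k_q$ but not $z$. Hence, if $k\subset k_q$ is finitely generated over $C$ and contains the coefficients of $q$, then
\begin{equation}\label{eq:trdeg}
\operatorname{trdeg}_Ck(z)=\operatorname{trdeg}_Ck+1 .
\end{equation}
Call $q$ \emph{transcendental} if some coefficient is not algebraic. By \eqref{eq:trdeg}, this agrees with the definition in Section~\ref{sec:waves}.

\begin{lemma}\label{lem:free}
If $q\ne q'$, an element that is algebraic over both $K_q$ and $K_{q'}$ is algebraic.
\end{lemma}

\begin{proof}
If $d\tau\wedge d\tau'=0$, then $z$ is a common zero of two distinct irreducible conics over $k_q$. This contradicts \eqref{eq:trdeg}. So there is a derivation $D\in\mathcal M\partial_1+\mathcal M\partial_2$ with $D\tau=1$ and $D\tau'=0$. It kills $k_{q'}$ and preserves $k_q$, in which its kernel is $C$. By the Wronskian criterion, $k_q$ and $k_{q'}$ are linearly disjoint over $C$.

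Let $k\subset k_q$ and $k'\subset k_{q'}$ be as in \eqref{eq:trdeg}, of transcendence degrees $d$ and $d'$. Over $C(z)$, the fields $k(z)$ and $k'(z)$ have transcendence degrees $d-1$ and $d'-1$. Their compositum has degree at least $d+d'-2$. So they are algebraically independent over $C(z)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\mathcal F\subset\mathcal G$ be differential fields, and let $\delta:\mathcal F\to\mathcal G$ be a derivation commuting with the $\partial_i$. Then $\delta$ extends to a derivation of a differential extension of $\mathcal G$, still commuting with the $\partial_i$. If $a\in\mathcal G$ is transcendental over $\mathcal F$, we can arrange that $\delta a\ne0$.
\end{lemma}

\begin{proof}
Take a transcendence basis $x_\alpha^{(0)}$ of $\mathcal G/\mathcal F$, containing $a$. Adjoin indeterminates $x_\alpha^{(r)}$ for $r\ge1$. Set $\delta x_\alpha^{(r)}=x_\alpha^{(r+1)}$ and $\partial_ix_\alpha^{(r)}=\delta^r\partial_ix_\alpha^{(0)}$. The commutators vanish on $\mathcal F$ and on these generators, hence everywhere.
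\end{proof}

\begin{proposition}\label{prop:alg}
Let $q_1,\dots,q_M$ be distinct transcendental moving conics, and let $f_j\in K_{q_j}$.
\begin{enumerate}
\item[(a)] If $\sum f_j$ is algebraic, then every $f_j$ is algebraic.
\item[(b)] Suppose that no $f_j$ is algebraic, and that $\sum f_j$ lies in a differential subfield $\mathcal K\supset C(z)$. Then the coefficients of every $q_j$ are algebraic over $\mathcal K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $M$, for all fields $\mathcal M$ at once. Part (a) is trivial for $M=1$.

\emph{Part (b) for $M-1$ terms implies (a) for $M$ terms.} Suppose that (a) fails. By induction we may assume that no $f_j$ is algebraic. Let $\mathcal K$ be the algebraic closure of $K_{q_1}$ in $\mathcal M$. It contains $f_2+\dots+f_M$, so $q_2$ is algebraic over $K_{q_1}$. By Lemma~\ref{lem:free}, $q_2$ is algebraic, a contradiction.

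\emph{Part (a) for $M$ terms implies (b) for $M$ terms.} Suppose that some coefficient of $q_1$ is transcendental over $\mathcal K$. Lemma~\ref{lem:extend} gives an extension $\mathcal M_1$ and a derivation $\delta$, commuting with the $\partial_i$, such that $\delta\mathcal K=0$ and $\delta q_1\ne0$.

For any moving conic $q$ and any $c\in k_q$, put $\hat\delta c=\delta c-\dot c\,\delta\tau$. Then
\[
d(\hat\delta c)=(\delta\dot c-\ddot c\,\delta\tau)\,d\tau,\qquad(\hat\delta q)(z)+\dot q(z)\,\delta\tau=0 .
\]
So $\delta$ maps $K_q$ into the field $K_q$ formed in $\mathcal M_1$. Since $\sum\delta f_j=0$, part (a) shows that $g=\delta f_1$ is algebraic over $C_1(z)$, where $C_1$ is the field of constants of $\mathcal M_1$.

By linear disjointness, $\delta|_{\mathcal M}$ extends to $\mathcal MC_1$ with the value zero on $C_1$. By Lemma~\ref{lem:extend}, it extends further to a derivation $\delta'$ of some $\mathcal M_2\supset\mathcal M_1$. Then $\delta'g=0$.

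The map $\sigma=\exp(s\delta'):\mathcal M_2\to\mathcal M_2((s))$ is a differential embedding that fixes $z$. It satisfies $\sigma q_1\ne q_1$ and $\sigma f_1=f_1+sg$. Thus $f_1$ belongs to $K_{q_1}$ and is algebraic over $K_{\sigma q_1}$. By Lemma~\ref{lem:free}, $f_1$ is algebraic. This contradiction completes the induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{Ba94} V. Bangert, \emph{Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations \textbf{2} (1994), 49--63.

\bibitem{Ba95} V. Bangert, \emph{Minimal foliations and laminations}, Proceedings of the International Congress of Mathematicians (Z\"urich, 1994), Birkh\"auser, 1995, 453--464.

\bibitem{CGN} A. Chambolle, M. Goldman and M. Novaga, \emph{Plane-like minimizers and differentiability of the stable norm}, J. Geom. Anal. \textbf{24} (2014), 1447--1489.

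\bibitem{Gr} P. Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. \textbf{35} (1976), 321--390.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{On boundaries of complex analytic varieties, I}, Ann. of Math. (2) \textbf{102} (1975), 223--290.

\bibitem{Ko} E. R. Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.

\bibitem{MNS} F. C. Marques, A. Neves and A. Sun, \emph{Rigidity and non-rigidity of the stable norm on $T^n$}, arXiv:2608.15376.

\bibitem{Mo} U. Morin, \emph{Sui sistemi di piani a due a due incidenti}, Atti Reale Ist. Veneto Sci. Lett. Arti \textbf{89} (1930), 907--926.

\bibitem{Ng} H. Nguyen, \emph{Minimal foliations, codimension-one stable norms, and a question of Bangert}, arXiv:2608.18428.

\bibitem{PM} F. Pakovich and M. Muzychuk, \emph{Solution of the polynomial moment problem}, Proc. Lond. Math. Soc. (3) \textbf{99} (2009), 633--657.

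\bibitem{PRY} F. Pakovich, N. Roytvarf and Y. Yomdin, \emph{Cauchy-type integrals of algebraic functions}, Israel J. Math. \textbf{144} (2004), 221--291.

\bibitem{PP} J. V. Pereira and L. Pirio, \emph{An Invitation to Web Geometry}, Springer, 2015.

\bibitem{Ro} M. Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc. \textbf{12} (1961), 984--988.

\end{thebibliography}

\end{document}
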